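\documentclass[12pt,fleqn]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}

\title{On the number of tilings of a hypercube\\ by subcubes of a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $f_r(d)$ be the number of partitions of $\{0,1\}^d$ into subcubes of
dimension $r$. For fixed $r\ge2$ the leading term of $\log f_r(d)$ is known,
and finding the next term has been posed as an open problem, with a suggested
value for $r=2$. We solve this problem for every $r$ and confirm the suggested
value. We also let $r$ grow with $d$. The entropy per tile stops increasing, to
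first order, at $r=\log_2\log d$. We find the asymptotics of $\log f_r(d)$
whenever $d-r=d^{1-o(1)}$, and its order of magnitude for all $1\le r<d$. The
results hold over every fixed alphabet, and they settle a question on the total
number of subcube partitions over alphabets of size at least three.

\section{Introduction}

Fix an integer $q\ge2$ and let $[q]:=\{1,\dots,q\}$. A {\em face\/}, or subcube,
of $[q]^d$ is obtained by prescribing the values of some coordinates, which we
call {\em fixed\/}, and leaving the others {\em free\/}. An {\em $r$-face\/} has
$r$ free coordinates. A partition of a set into faces is a {\em tiling\/}, and
its parts are {\em tiles\/}. We write $f(d)$ for the number of tilings of
$[q]^d$, and $f_r(d)$ for the number of its tilings by $r$-faces. Throughout,
\[
1\le r<d \quad\mbox{and}\quad k:=d-r,
\]
so that a tiling by $r$-faces has $q^k$ tiles. Logarithms without a subscript
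are natural, and implied constants depend on $q$ only.

For $q=2$ the number $f_1(d)$ counts the perfect matchings of the hypercube.
The permanent inequalities of Br\`egman and of Egorychev and Falikman (see
\cite{LW}) give $\log f_1(d)=2^{d-1}(\log d-1+o(1))$. Alon, Balogh and Potapov
\cite{ABP} proved that $\log f(d)\sim\log f_1(d)$. The recent paper \cite{SP}
determines the second term of $\log f(d)$, and the leading term of $\log f_r(d)$
for fixed $r$. It then asks \cite[Problem 8.1]{SP} whether for every fixed
$r\ge2$ there is a constant $c_r$ such that
\begin{equation}\label{problem}
\log f_r(d)=2^{d-r}r\log d+c_r2^{d-1}+o(2^d),
\end{equation}
and whether $c_2=-(3+\log2)/2$. For $q\ge3$ it asks for the second term of
$\log f(d)$, and whether
\begin{equation}\label{problem2}
f(d)/f_1(d)=\exp(o(q^d)).
\end{equation}
At the other end of the range of $r$, Tarannikov \cite{T} has found the
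asymptotics of $f_r(d)$ when $k$ is fixed.

We will prove \eqref{problem2}, and \eqref{problem} with
\begin{equation}\label{cr}
c_r=-2^{1-r}(2^r-1+\log r!).
\end{equation}
Our estimates are uniform in $r$, so they also cover the range between fixed
$r$ and fixed $k$. In particular, when $k=d^{1-o(1)}$ we obtain
\[
\log f_r(d)\sim q^{d-r}\min\{r,\log_q\log d\}\log d,
\]
and we determine $\log f_r(d)$ up to a constant factor for all $r$ and $d$.

Section \ref{pre} contains some elementary facts on entropy and tilings.
Section \ref{back} relates \eqref{cr} to earlier work on hypergraph matchings.
Lower and upper bounds are derived in Sections \ref{low} and \ref{up}, and
Section \ref{res} combines them into the main theorem. We end with a few
remarks on what is left open.

\section{Preliminaries}\label{pre}

\subsection{Entropy}

We denote entropy by $H$ and mutual information by $I$, and use their standard
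properties freely. The binary entropy function
$\psi(p):=-p\log p-(1-p)\log(1-p)$ satisfies
\begin{equation}\label{psilow}
\psi(p)\ge p\log(1/p)+p(1-p).
\end{equation}
For an estimate in the other direction let $u:=p(1-p)$. Since
$p\log(1/p)\le1-p$ we have $p\log(1/p)\le u\log(1/p)+u$. Adding the same
inequality for $1-p$ gives $\psi(p)\le u\log(e^2/u)$. The maximum of
$u\log(e^2/(ud))$ over $u>0$ is $e/d$, and hence
\begin{equation}\label{psiup}
\psi(p)\le p(1-p)\log d+e/d.
\end{equation}
If $A$ is a random subset of $[d]$ and $p_i:=\Pr\{i\in A\}$, then
$H(A)\le\sum_i\psi(p_i)$. Summing \eqref{psiup} therefore gives the following.

\begin{lemma}\label{spread}
If $A$ and $A'$ are independent, identically distributed random subsets of
$[d]$, then $H(A)\le\E|A\setminus A'|\,\log d+e$.
\end{lemma}

\subsection{Tilings}

Multiplying all tiles by $[q]^{r-s}$ shows that
\begin{equation}\label{mono}
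f_r(k+r)\ge f_s(k+s),\quad 1\le s\le r.
\end{equation}
We may also cut $[q]^d$ into $q^{k-1}$ parallel $(r+1)$-faces, and cut each of
these along any one of its free coordinates. Thus
\begin{equation}\label{easy}
\log f_r(d)\ge q^{k-1}\log(r+1).
\end{equation}

Two faces {\em conflict\/} at $i$ if both fix coordinate $i$, at different
values. Faces are disjoint precisely when they conflict somewhere. By counting
points, a tiling by faces with $k$ fixed coordinates is the same thing as a
family of $q^k$ such faces that conflict pairwise. This description does not
involve the dimension of the surrounding cube.

A coordinate is {\em used\/} by a family of faces if some member fixes it. For
$q=2$ the next statement is a case of Tarsi's lemma (see Aharoni and Linial
\cite{AL}). The usual proof works for all $q$, and we include it.

\begin{lemma}\label{tarsi}
A tiling $\T$ of a cube with $m$ tiles uses fewer than $m$ coordinates.
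\end{lemma}
\begin{proof}
Let $U(\A)$ be the set of coordinates used by $\A\subset\T$, and let $\A$
maximize $|\A|-|U(\A)|$. By maximality and Hall's theorem we can assign to the
tiles outside $\A$ distinct coordinates outside $U(\A)$, each fixed by the tile
to which it is assigned. Suppose that $\A\ne\T$. Take a point not covered by
$\A$, and alter the assigned coordinates so that it lies in no tile outside
$\A$ either. The resulting point is uncovered, which is impossible. So $\T$ is
the only maximizer, and comparison with the empty family gives $m-|U(\T)|>0$.
\end{proof}

\section{The predicted constant}\label{back}

The $r$-faces of $[q]^d$ are the edges of a hypergraph on $N=q^d$ vertices. It
is $\ell$-uniform and $D$-regular, with $\ell=q^r$ and $D=\binom dr$, and two
distinct vertices lie in at most $\binom{d-1}{r-1}=(r/d)D$ common edges. Tilings
by $r$-faces are its perfect matchings. For fixed $\ell$ and codegrees $o(D)$,
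Luria \cite{L} bounds the number of perfect matchings of such a hypergraph by
\begin{equation}\label{luria}
\left((1+o(1))De^{1-\ell}\right)^{N/\ell},
\end{equation}
using the entropy method of Radhakrishnan \cite{R}. The value \eqref{cr} is
what one gets if \eqref{luria} is sharp. So for fixed $r$ the missing part of
\eqref{problem} is the lower bound.

Two features of the problem need attention. First, each tile carries entropy of
order $\log d$, so an almost perfect matching must miss only a fraction
$o(1/\log d)$ of the points. The analysis of the random greedy matching by
Bennett and Bohman \cite{BB} is not available, since it requires the ratio of
degree to codegree to exceed $\log^5N$, and here this ratio has order $\log N$.
Secondly, the matching has to be completed to a tiling. Both points are dealt
with in the next section.

When $r$ grows, \eqref{luria} ceases to be valid: $De^{1-\ell}$ is less than one
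as soon as $q^r>r\log d+1$. A different upper bound is then needed, and it is
the subject of Section \ref{up}. None of the results quoted in the present
section will be used in the proofs.

\section{Lower bounds for $f_r(d)$}\label{low}

We first construct a random matching with large entropy and few uncovered
vertices, under a hypothesis that does not involve the number of vertices. The
selection rule is a hypergraph version of the rule that Blikstad, Svensson,
Vintan and Wajc \cite{BSVW} use for online matching in graphs. Its advantage
for us is that its entropy is easy to estimate.

\begin{proposition}\label{match}
Consider an $\ell$-uniform, $D$-regular hypergraph on $N$ vertices, with
$\ell\ge2$ and $D\ge1$, in which two distinct vertices lie in at most $\delta D$
common edges. If $0<\eps\le1/4$ and $\delta\le\eps^{10\ell}$, then there is a
random matching $M$ such that
\[
\E|M|\ge(1-2\eps)\frac N\ell \quad\mbox{and}\quad
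H(M)\ge(\log D+1-\eps)\,\E|M|-N.
\]
\end{proposition}
\begin{proof}
List the edges as $F_1,F_2,\dots$ in any order. Each vertex $v$ has a weight
$w_j(v)$ after step $j$, with $w_0(v):=1$. We write
$w_j(S):=\prod_{v\in S}w_j(v)$, and call a vertex {\em heavy\/} when its weight
exceeds $2/\eps$. At step $j$ let $P_j:=0$ if $F_j$ contains a heavy vertex, and
otherwise let
\[
P_j:=\frac{1-\eps}{D}\,w_{j-1}(F_j).
\]
With probability $P_j$ we put $F_j$ into $M$ and give its vertices weight zero.
With probability $1-P_j$ we divide the weights of its vertices by $1-P_j$. All
other weights stay as they are. Covered vertices keep weight zero, so $M$ is a
matching.

Put $B:=\eps^{-2\ell}$. Then $B\ge8\ell^2$, $B\ge\eps^{-3}$ and
$1/D\le\delta\le B^{-5}$. Hence $P_j\le B/D\le\eps$, and the process is well
defined. No weight ever exceeds $4/\eps\le\eps^{-2}$, so a product of at most
$\ell$ weights is at most $B$.

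We claim that for every set $S$ of at most $2\ell$ vertices, and all
deterministic times $t_v$,
\begin{equation}\label{prod}
1\le\E\prod_{v\in S}w_{t_v}(v)\le1+\delta B^2.
\end{equation}
Indeed, let $\Pi_j:=\prod_{v\in S}w_{\min\{j,t_v\}}(v)$, and let $a_j$ be the
number of $v\in S\cap F_j$ with $t_v\ge j$. Given the first $j-1$ steps, the
expectation of $\Pi_j$ is $\Pi_{j-1}(1-P_j)^{-(a_j-1)_+}$. Moreover,
\[
1\le(1-P_j)^{-1}\le e^{2B/D}\quad\mbox{and}\quad
\sum_j(a_j-1)_+\le\sum_j\binom{|S\cap F_j|}{2}\le2\ell^2\delta D.
\]
So the expectation in \eqref{prod} lies between $1$ and
$\exp(4\ell^2\delta B)\le1+\delta B^2$.

Next we show that heavy vertices are rare. Let
\[
Y_v:=\frac1D\sum_{j:\,v\in F_j}w_{j-1}(F_j\setminus\{v\}).
\]
By \eqref{prod} we have $\E Y_v\ge1$. In the expansion of $Y_v^2$ we apply
\eqref{prod} to the pairs of edges that meet only in $v$. The other pairs,
including the diagonal ones, form a fraction at most $(\ell-1)\delta$ of all
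pairs, and for them the product of weights is at most $B^2$. Therefore
\begin{equation}\label{var}
\E(Y_v-1)^2\le\ell\delta B^2.
\end{equation}
As long as $v$ is uncovered, a step with $v\in F_j$ lowers the reciprocal of its
weight by $P_j/w_{j-1}(v)$. These decrements add up to at most $(1-\eps)Y_v$. If
$v$ ever becomes heavy, then $(1-\eps)Y_v>1-\eps/2$, and so $Y_v-1>\eps/2$. By
\eqref{var} this has probability at most $4\ell\delta B^2\eps^{-2}$. Using the
lower bound in \eqref{prod} we get
\[
\E P_j\ge\frac{1-\eps}{D}\left(1-4\ell^2\delta B^3\eps^{-2}\right)
\ge\frac{(1-\eps)^2}{D}.
\]
Summing over the $ND/\ell$ edges proves the bound on $\E|M|$.

The matching $M$ records all the decisions, and $P_j$ is a function of the
earlier ones. So the chain rule and \eqref{psilow} give
\[
H(M)=\sum_j\E\,\psi(P_j)\ge(\log D+1-\eps)\,\E|M|
-\sum_v\sum_{j:\,v\in F_j}\E\left[P_j\log w_{j-1}(v)\right],
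\]
where terms with $P_j=0$ count as zero. The inner sum is the expected logarithm
of the weight of $v$ just before $v$ is covered, with contribution zero if it is
never covered. It is therefore at most $\E\log\max_jw_j(v)$. But $w_j(v)$ is a
nonnegative martingale that starts at $1$, so
$\Pr\{\max_jw_j(v)\ge e^t\}\le e^{-t}$. Each inner sum is thus at most $1$,
which finishes the proof.
\end{proof}

Rather than completing $M$ itself, we will stack matchings that leave the same
set uncovered. Suppose that $d$ is large and
\begin{equation}\label{range}
q^r\le\log d/\log\log d.
\end{equation}
Put $y:=q^{-r}\log d$ and $\eps:=e^{-y/20}$, and note that
$y\ge\log\log d\ge r/2$. We apply Proposition \ref{match} to the $r$-faces of the
smaller cube $[q]^k$, for which
\[
N=q^k,\quad\ell=q^r,\quad D=\binom kr,\quad
\delta=\frac rk\le d^{-1/2}=\eps^{10\ell}.
\]
The set $Z$ of points not covered by $M$ has expected size at most $2\eps N$. By
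subadditivity of entropy and concavity of $\psi$ we have $H(Z)\le N\psi(2\eps)$.
Since $H(M\,|\,Z)=H(M)-H(Z)$, there is a set $Z_0$ that is the uncovered set of
at least $\exp(H(M)-H(Z))$ matchings.

Now write $[q]^d=[q]^k\times[q]^r$. Cover $Z_0\times[q]^r$ by the $r$-faces
$\{v\}\times[q]^r$ with $v\in Z_0$. In each of the $q^r$ layers
$[q]^k\times\{z\}$ place any matching whose uncovered set is $Z_0$. Every choice
gives a tiling, and different choices give different tilings. Consequently,
\[
q^{-k}\log f_r(d)\ge(1-2\eps)(\log D+1-\eps)-q^r-q^r\psi(2\eps).
\]
Here $\eps\log D\le\eps r\log d\le2q^ry^2e^{-y/20}$. This quantity, as well as
$\eps$ and $q^r\psi(2\eps)$, is $O(q^r/y)$. Since also
$\log D=\log\binom dr-O(r^2/d)$, we have proved the following.

\begin{theorem}\label{lower}
If $d$ is sufficiently large and \eqref{range} holds, then
\[
q^{-k}\log f_r(d)\ge\log\binom dr-q^r+1-O\!\left(\frac{q^{2r}}{\log d}\right).
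\]
\end{theorem}

For arbitrary $r$ and large $k$ we use \eqref{mono} with
\[
s:=\min\left\{r,\lfloor\log_q(\log k/\log\log k)\rfloor\right\}.
\]
Theorem \ref{lower} applies to $f_s(k+s)$, and it gives
$q^{-k}\log f_r(d)\ge s\log(k/s)-O(q^s)$. As $q^s=o(\log k)$, we obtain a bound
for all $r$.

\begin{corollary}\label{lowerall}
As $k\to\infty$ we have, uniformly in $r$,
\[
q^{-k}\log f_r(d)\ge(1-o(1))\min\{r,\log_q\log k\}\log k.
\]
\end{corollary}

\section{Upper bounds for $f_r(d)$}\label{up}

\subsection{Sampling tiles}

We will need bounds for arbitrary sets $R\subset[q]^d$. Let $t_r(R)$ be the
number of tilings of $R$ by $r$-faces, and put
\[
L:=\log d,\quad b:=\log\binom dr.
\]
Suppose that $t_r(R)\ge1$ and $|R|=mq^r$ with $m\ge2$. Let $\T$ be a uniformly
random tiling of $R$ by $r$-faces. Given $\T$, let $T_1,T_2,\dots$ be independent
uniformly random tiles of $\T$. For an $r$-face $F$ define
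\[
\pi_j(F):=\Pr\{F\in\T\,|\,T_1,\dots,T_j\},\qquad
H_j:=\frac1m\,\E\sum_F\pi_j(F)\log\frac1{\pi_j(F)}.
\]
Given $T_1,\dots,T_j$, the tile $T_{j+1}$ has distribution $\pi_j/m$, so its
conditional entropy is $H_j+\log m$. If $\T$ is given as well, this entropy is
$\log m$. Hence $H_j=I(\T;T_{j+1}\,|\,T_1,\dots,T_j)$. The whole sample
determines $\T$ almost surely, and therefore
\begin{equation}\label{sumH}
\log t_r(R)=\sum_{j\ge0}H_j.
\end{equation}
A given point of $R$ lies outside $T_1\cup\dots\cup T_j$ with probability
$\beta_j:=(1-1/m)^j$. We put $h_j:=H_j/\beta_j$ and
\[
\phi(h):=q^{(h-e)/L}-1.
\]
The next lemma shows that $h_j$ falls quickly whenever it is large. Its starting
point, that a drop in conditional entropy is a mutual information between two
further samples, is familiar from the pinning arguments of Montanari \cite{M}
and of Raghavendra and Tan \cite{RT}.

\begin{lemma}\label{drop}
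We have $h_0\le b$ and
\[
h_j-h_{j+1}\ge\frac{\max\{\phi(h_j),0\}}{m-1},\quad j\ge0.
\]
\end{lemma}
\begin{proof}
The sample is exchangeable, so
\[
H_j-H_{j+1}=I(T_{j+1};T_{j+2}\,|\,T_1,\dots,T_j).
\]
Condition on $T_1,\dots,T_j$ and write $\pi:=\pi_j$. Let $p(F,G)$ be the joint
distribution of the next two tiles, and let $p'(F,G):=\pi(F)\pi(G)/m^2$ be the
product of its marginals. Their mutual information is the sum of the nonnegative
terms $p\log(p/p')-p+p'$. We keep only the terms with $F\cap G\ne\emptyset$. For
these, $p(F,F)=\pi(F)/m^2$, while $p(F,G)=0$ if $F\ne G$. So the mutual
information is at least
\begin{equation}\label{info}
\frac1{m^2}\Big(\sum_F\pi(F)\log\frac1{\pi(F)}-m
+\sum_{F\cap G\ne\emptyset}\pi(F)\pi(G)\Big).
\end{equation}

For $v\in R$ the numbers $\pi(F)$ with $v\in F$ form a probability distribution.
Let $\eta(v)$ be its entropy. Draw $F$ and $G$ independently from it, let $S$ be
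the number of coordinates that are free in $F$ but not in $G$, and let
$\sigma(v)$ be the expectation of $S$. A face through $v$ is determined by its
free coordinates, so Lemma \ref{spread} gives
\begin{equation}\label{etasigma}
\eta(v)\le L\sigma(v)+e.
\end{equation}
Since $|F\cap G|=q^{r-S}$, Jensen's inequality gives
\[
\sum_{F\cap G\ne\emptyset}\pi(F)\pi(G)
=\sum_{v\in R}\sum_{F,G\ni v}\frac{\pi(F)\pi(G)}{|F\cap G|}
\ge q^{-r}\sum_{v\in R}q^{\sigma(v)}.
\]

Let $V$ be an independent uniformly random point of $R$, and remove the
conditioning. Then $H_j=\E\,\eta(V)$, and in particular $h_0\le b$. From
\eqref{info} we obtain
\[
H_j-H_{j+1}\ge\frac1m\left(H_j+\E\big[q^{\sigma(V)}-1\big]\right).
\]
Both $\eta(V)$ and $\sigma(V)$ vanish if $V\in T_1\cup\dots\cup T_j$. The
complementary event has probability $\beta_j$, and the conditional expectation
of $\eta(V)$ on it is $h_j$. By \eqref{etasigma}, Jensen's inequality and
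$\sigma\ge0$,
\[
\E\big[q^{\sigma(V)}-1\big]\ge\beta_j\max\{\phi(h_j),0\}.
\]
Substituting this and dividing by $\beta_{j+1}$ proves the lemma.
\end{proof}

\begin{theorem}\label{upper}
There is a constant $C$, depending only on $q$, such that every
$R\subset[q]^d$ with $|R|=mq^r$ and $t_r(R)\ge1$ satisfies
\begin{align}
\log t_r(R)&\le mb,\label{U0}\\
\log t_r(R)&\le m\left(b-q^r+1+Cq^{2r}/L\right),\label{U1}\\
\log t_r(R)&\le q^kL\left(\log_qL+C\right).\label{U2}
\end{align}
\end{theorem}
\begin{proof}
Assume first that $m\ge2$. By \eqref{sumH}, $m^{-1}\log t_r(R)$ is the mean of
$h_j$ when $j$ has the geometric distribution $\beta_j/m$. The $h_j$ decrease
and $h_0\le b$, which gives \eqref{U0}. Under the same distribution
$\tau_j:=j/(m-1)$ has mean $1$ and second moment $1+m/(m-1)\le3$.

Since $\phi$ is increasing, Lemma \ref{drop} gives $h_j\le b-\tau_j\phi(h_j)$.
It follows that
\[
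h_j\le b-\tau_j\phi(b-\tau_jq^r).
\]
Indeed, if $h_j\ge b-\tau_jq^r$ this holds by monotonicity, and otherwise it
holds because $\phi(b)\le q^r$. From $b\ge rL-r\log r$ we get
\[
\phi(b-\tau_jq^r)\ge q^r-1-\frac{q^r\log q}{L}\,(r\log r+e+\tau_jq^r).
\]
Hence $h_j\le b-\tau_j(q^r-1)+O((\tau_j+\tau_j^2)q^{2r}/L)$, and averaging over
$j$ yields \eqref{U1}.

For \eqref{U2} let $g_j:=\phi(h_j)+1$, a decreasing sequence. If $g_j>2$, then
for all $i<j$ we have $h_i-h_{i+1}\ge g_i/(2(m-1))$, and so
\[
\frac1{g_{i+1}}=\frac{q^{(h_i-h_{i+1})/L}}{g_i}
\ge\frac1{g_i}+\frac{\log q}{2L(m-1)}.
\]
Therefore $g_j\le\max\{2,3L/\tau_j\}\le3L(1+m/j)$ for $j\ge1$, that is,
\[
h_j\le e+L\log_q(3L)+L\log_q(1+m/j).
\]
Furthermore,
\[
\sum_{j\ge1}\beta_j\log(1+m/j)\le m\int_0^\infty e^{-t}\log(1+1/t)\,dt=O(m).
\]
So \eqref{sumH} gives $\log t_r(R)\le b+mL(\log_q(3L)+O(1))$. Now \eqref{U2}
follows from $m\le q^k$ and $b\le kL\le q^kL$.

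Finally, the case $R=[q]^d$ shows that the expressions in parentheses in
\eqref{U1} and \eqref{U2} are nonnegative. So all three bounds also hold for
$m\le1$, when $t_r(R)=1$.
\end{proof}

\subsection{Tiles of small codimension}

The bound \eqref{U2} is wasteful when $k$ is much smaller than $d$. In that case
we pass to a cube whose dimension is polynomial in $k$.

\begin{proposition}\label{small}
For all $1\le r<d$,
\[
q^{-k}\log f_r(d)=O\big(\log d+\log k\,\log\log(k+2)\big).
\]
\end{proposition}
\begin{proof}
Let $m:=q^k$, and let $\T$ be a tiling of $[q]^d$ by $r$-faces. Call two faces
{\em $i$-neighbours\/} if they conflict at $i$ and nowhere else. This defines a
graph on the tiles that fix $i$. If the graph is disconnected, replace $i$ by a
new coordinate in all tiles of one component. Two tiles that lose their conflict
at $i$ were not $i$-neighbours, so they still conflict. We thus obtain a tiling
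of a larger cube, again with $m$ tiles that fix $k$ coordinates each. By Lemma
\ref{tarsi} this operation can be repeated only finitely often. It ends in a
tiling $\T^*$ that uses fewer than $m$ coordinates and in which all the graphs
are connected. Each coordinate used by $\T^*$ descends from a coordinate in
$[d]$, which we call its {\em origin\/}.

Choose a spanning tree in each graph. Together they form a forest with fewer
than $m$ components, whose vertices are the $km$ pairs $(T,i)$ with $T\in\T^*$
and $i$ fixed by $T$.

Let $K:=2k^3$, and give each coordinate $i$ an independent uniformly random
colour $\chi(i)\in[K]$. A tile is {\em bad\/} if $\chi$ is not injective on its
fixed coordinates. An edge of the forest is {\em bad\/} if $\chi$ is not
injective on the union of the fixed coordinates of its two tiles. Each of these
events has probability at most $\binom{2k}2/K\le1/k$. We can therefore fix
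$\chi$ such that
\begin{equation}\label{bad}
k\cdot\#\{\mbox{bad tiles}\}+\#\{\mbox{bad edges}\}\le2m.
\end{equation}
The substitution $x_i=z_{\chi(i)}$ turns $\T^*$ into a tiling of $[q]^K$. A bad
tile becomes a face or the empty set. The other tiles become distinct faces with
$k$ fixed coordinates, and we denote the family of these faces by $\G$. The
tiling $\T$ is determined by the following three items.

$(a)$ The list of bad tiles, each described by the origins, colours and values
of its $k$ fixed coordinates. By \eqref{bad} there are at most
$2(dKq)^{2m}=d^{O(m)}$ such lists.

$(b)$ The family $\G$. It tiles a subset of $[q]^K$ that is determined by $(a)$.
By \eqref{U2}, applied in dimension $K$, there are at most
$\exp(m\log K(\log_q\log K+C))$ possibilities.

$(c)$ For each pair $(G,c)$ with $G\in\G$ and $c$ fixed by $G$, the origin of the
unique fixed coordinate of colour $c$ in the tile that became $G$.

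To count the possibilities in $(c)$, join $(G,c)$ to $(G',c)$ when $G$ and $G'$
are $c$-neighbours. This graph is determined by $\G$. The tiles of $\T^*$ that
became $G$ and $G'$ conflict at some coordinate $i$. Then $G$ and $G'$ conflict
at $\chi(i)$, so $\chi(i)=c$. Hence the origin recorded in $(c)$ is constant on
each component of the graph. On the other hand, an edge of the forest that is
not bad joins two tiles that are not bad, and it becomes an edge of this graph.
By \eqref{bad} the graph has fewer than $3m$ components. So there are at most
$d^{3m}$ possibilities in $(c)$. Multiplying the three estimates proves the
proposition.
\end{proof}

\section{Results}\label{res}

Before stating the main theorem we derive a bound for $f(d)$ when $q\ge3$. By
\eqref{U1} with $r=1$, every $R\subset[q]^d$ satisfies $t_1(R)\le z^{-|R|}$, where
\[
z:=\exp\left(-\frac{\log d-q+1+Cq^2/\log d}{q}\right)=O(d^{-1/q}).
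\]
A tiling of $[q]^d$ can be specified by first choosing its tiles of dimension
other than one, and then tiling the remaining set by $1$-faces. Therefore
\[
f(d)\le z^{-q^d}\prod_{\dim F\ne1}\left(1+z^{|F|}\right)
\le z^{-q^d}\exp\Big(q^dz+q^d\sum_{j\ge2}d^jz^{q^j}\Big).
\]
For $q\ge3$ and $j\ge2$ we have $q^j\ge3qj/2$. Since $dz^{3q/2}=O(d^{-1/2})$, the
last sum is $O(1/d)$ for large $d$. It follows that
\begin{equation}\label{all}
\log f(d)\le q^{d-1}\left(\log d-q+1+O(1/\log d)\right),\quad q\ge3.
\end{equation}
The lower and upper bounds now combine as follows.

\begin{theorem}\label{main}
Let $q\ge2$ be fixed, let $1\le r<d$, and put $k=d-r$.\\
$(i)$ As $d\to\infty$ we have, uniformly for $q^r\le\log d/\log\log d$,
\[
\log f_r(d)=q^{d-r}\left(\log\binom dr-q^r+1
+O\!\left(\frac{q^{2r}}{\log d}\right)\right).
\]
In particular, for $q=2$ and every fixed $r$, \eqref{problem} holds with the
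constant \eqref{cr}, and $c_2=-(3+\log2)/2$.\\
$(ii)$ If $d\to\infty$ and $\log k\sim\log d$, then
\[
\log f_r(d)\sim q^{d-r}\min\{r,\log_q\log d\}\log d.
\]
$(iii)$ For all $r$ and $d$, the quantity $\log f_r(d)$ lies between two positive
constant multiples, depending only on $q$, of
\[
q^{d-r}\big(\log d+\min\{r,\log\log(k+2)\}\log k\big).
\]
$(iv)$ If $q\ge3$, then, as $d\to\infty$,
\[
\log f(d)=q^{d-1}\left(\log d-q+1+O(1/\log d)\right),
\]
and \eqref{problem2} holds.
\end{theorem}
\begin{proof}
Part $(i)$ combines Theorem \ref{lower} with \eqref{U1}. For fixed $r$ we have
$\log\binom dr=r\log d-\log r!+o(1)$, which gives \eqref{cr}. Part $(ii)$ combines
Corollary \ref{lowerall} with \eqref{U0} and \eqref{U2}.

The upper bound in $(iii)$ is Proposition \ref{small} if $r\ge\log\log(k+2)$. In
the opposite case $k\ge2$ and $d\le2k$, and we use \eqref{U0}. For the lower
bound, $q^{-k}\log f_r(d)$ is at least a positive multiple of $\log(r+1)$, by
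\eqref{easy}. It is also at least a positive multiple of
\[
\big(1+\min\{r,\log\log(k+2)\}\big)\log k.
\]
This follows from Corollary \ref{lowerall} for large $k$, and from \eqref{easy}
for bounded $k$. It remains to add the two estimates and to note that
$(r+1)k\ge d$.

Part $(iv)$ follows from \eqref{all}, the inequality $f(d)\ge f_1(d)$, and part
$(i)$ with $r=1$.
\end{proof}

\section{Concluding remarks}

The threshold $\log_q\log d$ has a simple interpretation. A tiling that resembles
a random matching of $s$-faces has entropy about $s\log d-q^s$ per tile, and this
is largest when $q^s$ has order $\log d$. Part $(ii)$ of Theorem \ref{main} shows
that for larger $r$ nothing does better, to first order, than taking such a
tiling with $s\sim\log_q\log d$ and multiplying it by $[q]^{r-s}$.

We have not determined the leading constant when $k=d^\alpha$ with $0<\alpha<1$.
In that case Corollary \ref{lowerall} and \eqref{U2} place
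$q^{-k}\log f_r(d)$ between $\alpha-o(1)$ and $1+o(1)$ times
$\log d\,\log_q\log d$. Nor have we tried to optimize the error terms in parts
$(i)$ and $(iv)$.

\end{document}
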